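# Koecher–Maass series of all Fourier–Jacobi coefficients of the Duke–Imamoḡlu–Ikeda lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsurada and Kawamura expressed the Koecher–Maass series of the first Fourier–Jacobi coefficient of the Duke–Imamoḡlu–Ikeda lift through L-functions of elliptic modular forms. We prove such a formula for every positive definite matrix index. We make it completely explicit for all scalar indices, and more generally for all indices of odd size with cyclic discriminant group. As a consequence we evaluate, in every even degree, the Koecher–Maass series of the lift twisted by the Epstein zeta function.

## 1. Results

Let $k,n$ be positive even integers, $\kappa=k-n/2$, and $\mathbf e(x)=e^{2\pi ix}$. Let $h=\sum c_h(N)\mathbf e(N\tau)$ be a cuspidal Hecke eigenform in the Kohnen plus space of weight $\kappa+\frac12$ and level 4. Let $f$ be the corresponding primitive form of weight $2\kappa$, with Satake parameters $\alpha_p^{\pm1}$. By Deligne's theorem $|\alpha_p|=1$. Let $F=I_n(h)$ be the lift of weight $k$ and degree $n$ [Ik], with Fourier coefficients $c_F(A)$. Write $N^*=(-1)^{n/2}N$ and $A[x]={}^txAx$.

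Let $S$ be a positive definite half-integral matrix of size $r$, where $0\le r<n$. Put
$$m=n-r,\qquad j=\lfloor m/2\rfloor,\qquad \Delta=\begin{cases}\frac12\det 2S&(r\text{ odd}),\\ \det 2S&(r\text{ even}).\end{cases}$$
For a rational symmetric matrix $T$ of size $m$, put
$$A(R,T)=\begin{pmatrix}S&R/2\\ {}^tR/2&T+S^{-1}[R]/4\end{pmatrix},\qquad c_S(T)=\sum_{R\in M_{r,m}(\mathbb Z)/2SM_{r,m}(\mathbb Z)}c_F(A(R,T)).$$
Then $G_S(Z)=\sum c_S(T)\mathbf e(\operatorname{tr}TZ)$ is the sum of the theta components of the $S$-th Fourier–Jacobi coefficient of $F$. It has degree $m$ and weight $k-r/2$. We normalize its Koecher–Maass series as
$$\mathcal K_S(s)=\sum_{T>0\bmod SL_m(\mathbb Z)}\frac{c_S(T)}{|SO(T,\mathbb Z)|\,(\det 2S\cdot\det 2T)^s}.$$

### Previously known results

- For $S=(1)$, the series was evaluated by Katsurada and Kawamura [KK, Theorem 2.1]. Their form is $G_{(1)}(4Z)$, and their series is $2^{-(n-2)s}\mathcal K_{(1)}(s)$.
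- For $r=0$, it was evaluated by Ibukiyama and Katsurada [IK]. Katsurada [Ka2] added twists by Dirichlet characters.
- For $n=2$, all scalar indices are covered by the Maass relations [EZ]. Twists by Eisenstein series and Maass forms are treated in [DI].
- Arakawa [Ar] developed the analytic theory of Koecher–Maass series of Jacobi forms.

I know of no formula in the literature for any other index when $m\ge2$.

### New results

For a discriminant $D\ne0$, Zagier's L-function [Za] is
$$L(u,D)=\frac{\zeta(2u)}{\zeta(u)}\sum_{a\ge1}\frac{\#\{x\bmod 2a: x^2\equiv D\bmod 4a\}}{a^u}=:\sum_{a\geq1}\frac{\ell_D(a)}{a^{u}}.$$
Cohen's numbers are $H(j,N)=L(1-j,(-1)^jN)$.

Let $\mathcal H_\Delta$ be the space of finite sums
$$\sum_t\sum_{N\ge1}\lambda_t(N)c_h(N)\mathbf e(t^2N\tau),$$
where $t$ divides a power of $\Delta$ and $\lambda_t$ has period $16\Delta^2$. These are linear combinations of the functions $h(t^2\tau+x)$ with $x\in\mathbb Q$. Hence they are cusp forms of weight $\kappa+\frac12$ on congruence subgroups. For a cusp form $g$ we write $L(s,g)=\sum c_g(N)N^{-s}$.

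**Theorem 1 (every index).**

(a) *Let $m=2j+1$. There are $h_S^0,h_S^1\in\mathcal H_\Delta$, involving only $t\mid\Delta$, such that*
$$\mathcal K_S(s)=C_j\Big\{L(s-j,h^0_S)\prod_{i=1}^jL(2s-2i+1,f)+(-1)^{j(j+1)/2}L(s,h^1_S)\prod_{i=1}^jL(2s-2i,f)\Big\}.$$
*Here $C_0=\frac12$, and $C_j=\prod_{i=1}^j|B_{2i}|/(4i)$ for $j\geq1$, with $B_{2i}$ the Bernoulli numbers.*

(b) *Let $m=2j$, and let $\chi_S$ be the Kronecker symbol of $D_S=(-1)^{r/2}\Delta$. There are $h_b\in\mathcal H_\Delta$ for $b\mid\Delta$, and a Dirichlet polynomial $\mathcal P_S$, such that*
$$\begin{aligned}\mathcal K_S(s)={}&L(2s-\kappa-j+1,\chi_S)\prod_{i=1}^{j-1}L(2s-2i,f)\sum_{b\mid\Delta}\sum_{N\geq1}\frac{c_{h_b}(N)H(j,b^2\Delta N)}{N^s}\\&+\mathcal P_S(s)\prod_{i=1}^jL(2s-2i+1,f).\end{aligned}$$

Suppose now that $r$ is odd and that $\mathbb Z^r/2S\mathbb Z^r$ is cyclic. This includes all scalar indices and all irreducible ADE root lattices of odd rank. For $p\mid\Delta$, the quadratic form $S\bmod p$ has a nondegenerate quotient of dimension $r-1$. Put $\omega_S(p)=1$ if this quotient is split and $\omega_S(p)=-1$ otherwise, and extend $\omega_S$ completely multiplicatively. For $S=(M)$ we have $\Delta=M$ and $\omega_S=1$. Define
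$$h_{[a]}(\tau)=\sum_{t\mid a}t^{\kappa}\sum_{N\ge1}\ell_{N^*}(a/t)\,c_h(N)\,\mathbf e(t^2N\tau).$$

**Theorem 2 (closed formula).** *For such $S$, Theorem 1(a) holds with*
$$h_S^0=\sum_{ab^2c=\Delta}\omega_S(a)\mu(b)\,c^{\,j}\,h_{[a]},\qquad h_S^1=\sum_{ab^2c=\Delta}\omega_S(a)\mu(b)\,a^{\,j}\,h_{[a]}.$$

For $S=(1)$ both forms equal $h$, and we recover [KK, Theorem 2.1].

**Corollary 3.** *Let $j=n/2-1$. Put $\zeta(A,u)=\sum_{0\ne v\in\mathbb Z^n}A[v]^{-u}$ and*
$$\mathcal R(s,u)=\zeta(2s+u-\kappa)\sum_{N\ge1}c_h(N)L(u,N^*)N^{-s}.$$
*For large $\operatorname{Re}s$ and $\operatorname{Re}u$,*
$$\begin{aligned}\sum_{A>0\bmod SL_n(\mathbb Z)}\frac{c_F(A)\,\zeta(A,u)}{|SO(A,\mathbb Z)|(\det2A)^s}=C_j\Big\{&\zeta(u-j)\mathcal R(s-j,u)\prod_{i=1}^jL(2s-2i+1,f)\\&+(-1)^{j(j+1)/2}\zeta(u)\mathcal R(s,u-j)\prod_{i=1}^jL(2s-2i,f)\Big\}.\end{aligned}$$

These are identities of Dirichlet series, so they can be twisted by any Dirichlet character. Outside the range of Theorem 2 we do not give closed expressions for the forms in Theorem 1. In part (a), the proof constructs them from finitely many averages of local Siegel series at the primes dividing $\Delta$.

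*Example.* Take $n=4$, $k=8$, $h=q-56q^4+120q^5-\cdots$ and $S=(2)$. Theorem 2 gives $\mathcal K_S(s)=-5\cdot4^{-s}+30\cdot5^{-s}+\cdots$. This agrees with a direct count. The lattices $D_4$ and $A_4$ have $c_F=-120$ and $120$, have $24$ and $30$ vectors with $A[v]=2$, and have $|SO|=576$ and $120$.

The reduction by the mass formula, the unfolding, and the cancellation of poles by the symmetry $X\leftrightarrow X^{-1}$ follow the method of [IK, KK]. The new ingredients are a degree bound for the local numerators, their description by residues, and a recursion in the index. They treat all primes alike, including $p=2$.

## 2. Reduction to local averages

Fix a prime $p$ and put $\eta=p^{-1/2}$. A half-integral matrix $A$ over $\mathbb Z_p$ is *unimodular* if $\det2A$ is a unit. Let $\mathbb H$ be the hyperbolic plane.

For nondegenerate $T$ of size $m$, put $\operatorname{disc}T=(-1)^{m(m-1)/2}\det T$. Let $\varepsilon(T)=\pm1$ be the class of its Clifford algebra if $m$ is even, and of its even Clifford algebra if $m$ is odd. We use the following standard rules [La, Ch. V], in which $(\ ,\ )$ is the Hilbert symbol.

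- $\varepsilon(B\perp T)/\varepsilon(T)$ depends only on $B$, $m$ and the square class of $\operatorname{disc}T$. It is $1$ for $B=\mathbb H$.
- $\varepsilon(xT)$ equals $\varepsilon(T)$ for odd $m$, and $(x,\operatorname{disc}T)\varepsilon(T)$ for even $m$.
- If $m$ is odd and $A=(M)\perp T$, then $\varepsilon(T)=(M,\operatorname{disc}A)\varepsilon(A)$.

Also $\varepsilon=1$ on unimodular matrices of even size.

Represent each square class of $\mathbb Q_p^\times$ by the discriminant $d$ of the maximal order of the corresponding quadratic algebra. Put $\delta=\operatorname{ord}d$. Let $\xi=1,-1,0$ according as the algebra is split, inert or ramified. If $A$ is half-integral and nondegenerate of even size $n$, then
$$D(A):=(-1)^{n/2}\det2A\in d\,p^{2e(A)}\mathbb Z_p^{\times2}$$
for a unique $d$ and a unique $e(A)\ge0$.

### Siegel series

For large integers $q$, let $b(A,q)$ be the density of the Gram matrix of a random $n$-tuple in the lattice $\mathbb H^q$. The normalized Siegel series $\widetilde F(A,X)$ is the Laurent polynomial defined by
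$$b(A,q)=\Gamma_n(q)X^{e(A)}\widetilde F(A,X),\qquad \Gamma_n(q)=\frac{(1-p^{-q})\prod_{i=1}^{n/2}(1-p^{2i-2q})}{1-\xi\eta X},\tag{1}$$
where $X=p^{(n+1)/2-q}$. It satisfies $\widetilde F(A,X)=\widetilde F(A,X^{-1})$ [Ka1]. It is therefore a polynomial in $z=X+X^{-1}$.

Let $\partial=\partial(A)$ be the dimension of $\{v\in\mathbb F_p^n:2Av=0,\ A[v]=0\}$. For even $\partial$, let $\bar\xi=1$ or $-1$ according as the quotient by this subspace is split or not. For odd $\partial$, let $\bar\xi=0$. Put $g_\xi(A,X)=1$ if $\partial=0$, and otherwise
$$g_\xi(A,X)=(1-\xi\eta X)(1+\bar\xi p^{(\partial-1)/2}X)\prod_{1\le i<\partial/2}(1-p^{2i-1}X^2).\tag{2}$$
For fixed $\xi$ this depends only on $A\bmod p$, so it also makes sense for degenerate $A$. We extend $g_\xi$ and $\widetilde F$ by zero to matrices that are not half-integral.

Kitaoka's formula for primitive densities ([Ki1]; compare [KK, §4.2]) states that
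$$X^{e(A)}\widetilde F(A,X)=\sum_{B\in GL_n(\mathbb Z_p)\backslash M_n(\mathbb Z_p),\ \det B\ne0}X^{2\operatorname{ord}\det B}\,g_\xi(A[B^{-1}],X).\tag{3}$$

Put
$$E(V)=1-zV+V^2,\qquad P(V)=\frac{1-\xi\eta V}{E(V)}=:\sum_{e\geq0}\Psi(dp^{2e})V^e.$$
We regard $\Psi$ as invariant under unit squares and as zero off the discriminants.

Globally, write $D(A)=N^*=d\mathfrak f^2$ with $d$ fundamental, and take $X=\alpha_p$ at $p$. The definition of the lift and the Hecke relations for $h$ read
$$c_F(A)=c_h(|d|)\mathfrak f^{\kappa-1/2}\prod_p\widetilde F_p(A,\alpha_p),\qquad c_h(N)=c_h(|d|)\mathfrak f^{\kappa-1/2}\prod_p\Psi_p(N^*).\tag{4}$$

### The local series

Let $\mathcal A(S)$ be the set of half-integral matrices of size $n$ over $\mathbb Z_p$ with upper left block $S$. Give it the Haar probability measure $dA$, and write its elements as $A=A(R,T)$. For $l=0,1$ define
$$K_S^l(d;X,V)=\frac{2p^\delta}{1-p^{-1}}\int_{A\in\mathcal A(S),\ D(A)\in d\mathbb Q_p^{\times2}}\widetilde F(A,X)\,\varepsilon(T)^l(p^2V)^{e(A)}\,dA.\tag{5}$$
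Let $\beta^l(dp^{2e})$ be the coefficient of $V^e$.

**Proposition 4.** *Put $V_p=p^{\kappa-1/2+m-1-2s}$ and $c_m=2^{-\delta_{m,1}}\prod_{i=2}^m\pi^{-i/2}\Gamma(i/2)\zeta(i)$, where $\delta_{m,1}$ is Kronecker's delta. Let $\varepsilon_\infty$ be the invariant of $1_m$ over $\mathbb R$. Then*
$$\mathcal K_S(s)=2^{1-m}c_m(\det2S)^{\frac{m-1}2}\sum_dc_h(|d|)|d|^{\frac{m-1}2-s}\sum_{l=0,1}\varepsilon_\infty^l\prod_pK^l_{S,p}(d;\alpha_p,V_p).$$
*Here $d$ runs over the fundamental discriminants of sign $(-1)^{n/2}$, and products are taken over increasing $p$.*

*Proof.* Consider a genus of positive definite rational matrices of determinant $x$. Let $v_p$ be the volume of its local class inside $\{\det T=x\}$, for the gauge form $\prod_{a\le b}dT_{ab}/d(\det T)$. This is $|2x|_p^{-1}\prod_{i=2}^m(1-p^{-i})$ divided by Siegel's local density. So Siegel's mass formula [Ki2, §6.8] takes the form
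$$\sum_{T\bmod SL_m(\mathbb Z)}|SO(T,\mathbb Z)|^{-1}=2c_mx^{(m-1)/2}\prod_pv_p.$$
A family of local classes of determinant $x$, almost all unimodular, comes from such a genus exactly when $\prod_p\varepsilon_p=\varepsilon_\infty$. We detect this condition by $\frac12\sum_l(\varepsilon_\infty\prod_p\varepsilon_p)^l$.

Let $N=2^m\det(2S)\,x$. By (4) and the Chinese remainder theorem,
$$c_S(T)=c_h(|d|)\mathfrak f^{\kappa-1/2}\prod_p\Phi_p(T),\qquad \Phi_p(T)=\sum_{R\bmod 2S}\widetilde F_p(A(R,T),\alpha_p).$$
The set $N^*\mathbb Z_p^{\times2}$ has measure $\frac12(1-p^{-1})|2N|_p$. Hence the pushforward of $\widetilde F\varepsilon^ldA$ under $D$ has density $|2|_p^{-1}\beta_p^l(N^*)$ at $N^*$. It follows that the integral of $\Phi_p\varepsilon^l$ over $\{\det T=x\}$ is
$$|\det2S|_p^{-m}\,|2|_p^{-m(m-1)/2}\cdot|2^m\det2S|_p\cdot|2|_p^{-1}\beta_p^l(N^*).$$
Multiplying over $p$ and by $x^{(m-1)/2}$ gives $2^{1-m}(N\det2S)^{(m-1)/2}\prod_p\beta^l_p(N^*)$. Now sum over $N$. ∎

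## 3. Poles and numerators

In this section $S$ is any nondegenerate half-integral matrix over $\mathbb Z_p$, and $\nu=\operatorname{ord}\Delta$. Put $Y=V/X$. Define $J^l_S(d;X,Y)$ by (5), with $\widetilde F(A,X)(p^2V)^{e(A)}$ replaced by $g_\xi(A,X)(p^2Y)^{e(A)}$.

### Unfolding

In (3) choose representatives $B=\left(\begin{smallmatrix}B_1&B_{12}\\0&B_2\end{smallmatrix}\right)$. For given $B_1,B_2$ there are $|\det B_2|_p^{-r}$ choices of $B_{12}$. Put $S'=S[B_1^{-1}]$. The map $A'\mapsto A'[B]$ from $\mathcal A(S')$ to $\mathcal A(S)$ preserves $d$ and $\varepsilon(T)$. Its Jacobian is $|\det B_1|_p^m|\det B_2|_p^{r+m+1}$. Since $\sum_{B_2}t^{\operatorname{ord}\det B_2}=\prod_{i=0}^{m-1}(1-p^it)^{-1}$, we obtain
$$K_S^l=\prod_{i=0}^{m-1}(1-p^{-i}X^2Y)^{-1}\sum_{B_1}(p^{2-m}X^2Y)^{\operatorname{ord}\det B_1}J^l_{S'}.\tag{6}$$
The sum runs over the finitely many cosets $B_1$ for which $S'$ is half-integral.

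If $\nu\le1$, only $S'=S$ occurs. If also $\xi\ne0$, then $g_\xi(A,\xi/\eta)=0$ unless $A$ is unimodular. Therefore
$$K^l_S(d;\xi/\eta,V)=\beta^l(d)\prod_{i=0}^{m-1}(1-\xi p^{-i}V/\eta)^{-1}\qquad(\nu\le1,\ \xi\ne0).\tag{7}$$

**Lemma 5.** *Let $I\subset\{0,\dots,m-1\}$. Suppose that $\prod_{i\in I}(1-p^{-i}Y)J^l_{S'}$ is a polynomial for every $S'$ in (6). Then*
$$\mathcal N_d:=K_S^l\prod_{i\in I}E(p^{-i}V)$$
*is a polynomial in $z,V$ of total degree at most $\nu+\xi^2-1+2|I|-m$.*

*Proof.* Let $I^c$ be the complement of $I$ in $\{0,\dots,m-1\}$. By (6),
$$\mathcal N_d\prod_{i\in I^c}(1-p^{-i}X^2Y)=\prod_{i\in I}(1-p^{-i}Y)\sum_{B_1}(p^{2-m}X^2Y)^{\operatorname{ord}\det B_1}J^l_{S'}.\tag{8}$$
The right side lies in $\mathbb C[X,Y]$. So, as a rational function of $V$ over $\mathbb C(X)$, the series $\mathcal N_d$ has denominator dividing $\prod_i(1-p^{-i}XV)$. By the symmetry $X\leftrightarrow X^{-1}$, its denominator also divides $\prod_i(1-p^{-i}X^{-1}V)$. These products are coprime, so $\mathcal N_d\in\mathbb C[z,V]$.

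The monomial $z^aV^b$ has leading term $X^{a+b}Y^b$ in $X$. Thus the total degree of $\mathcal N_d$ equals its degree in $X$ when it is written in the variables $X,Y$.

On the domain of $J_{S'}^l$, (2) gives $\deg g_\xi(A,X)\le\partial(A)+\xi^2-1$. Here we use that no unimodular $A$ occurs when $\xi=0$. Moreover,
$$\partial(A)\le m+\partial(S'),\qquad \partial(S')\le\nu-2\operatorname{ord}\det B_1.$$
For the last inequality, let $c$ be the corank of $2S'\bmod p$, so that $\partial(S')\le c\le\operatorname{ord}\det2S'$. This suffices unless $p=2$, $r$ is odd and $\partial(S')=c$. In that case $S'\cong U\perp2S''$, with $U$ unimodular and $S''$ half-integral of odd size $c$. Then $\operatorname{ord}\det2S'\ge c+1$, as required.

The right side of (8) therefore has $X$-degree at most $\nu+m+\xi^2-1$. Subtracting $2|I^c|$ gives the bound. ∎

### The poles

For $\Phi\in C_c^\infty(\operatorname{Sym}_m(\mathbb Q_p))$ put
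$$Z_m(\Phi,d,l;\sigma)=\int_{\operatorname{disc}T\in d\mathbb Q_p^{\times2}}\Phi(T)\varepsilon(T)^l|\det T|_p^{\sigma-1}dT.$$
With $Y=p^{-2\sigma}$, this is $p^{-\delta\sigma}$ times a Laurent series in $Y$. Let $d_S=(-1)^m\operatorname{disc}S$. Changing variables from $A$ to $(R,T)$ gives
$$J_S^l=c_1c_2^\sigma\,p^{\delta\sigma}Z_m(\Phi_\xi,d_Sd,l;\sigma),\qquad\Phi_\xi(T)=\sum_{R\bmod2S}g_\xi(A(R,T),X),\tag{9}$$
with constants $c_1,c_2>0$ independent of $d$. By (2),
$$\Phi_\xi=\Phi'+(1-\xi\eta X)\Phi'',\tag{10}$$
where $\Phi'$ and $\Phi''$ do not depend on $d$. The function $\Phi'$ comes from the unimodular $A$. It has compact support in $\{\det T\neq0\}$ and so contributes no poles.

Put
$$I_0(m)=\{0\le i<m: i=0\text{ or }i\text{ is odd}\},\qquad I_1(m)=\{0\le i<m: i\text{ is even}\}.$$
Part (a) of the next lemma can also be extracted from the computations of [IS]. We give a direct proof.

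**Lemma 6.**

(a) *$\prod_{i\in I_l(m)}(1-p^{-i}Y)\cdot Z_m$ is a Laurent polynomial in $p^{-\sigma}$.*

(b) *For $l=0$, the residue of $Z_m$ at $\sigma=0$ is independent of $d$.*

(c) *The residue at $\sigma=(1-m)/2$ has the form $\rho_m(d,l)\Phi(0)$. For odd $m$, the constant $\rho_m(d,l)$ is independent of $d$.*

*Proof.* We use induction on $m$, with $Z_0$ a constant. After a linear change of variables, a nonzero matrix has the form $B_0\perp0_{m'}$ with $B_0$ nondegenerate and $m'<m$. Near it use the coordinates $T=(B\perp T')\left[\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\right]$. The class of $B$, the value $|\det B|_p$ and the absolute Jacobian are locally constant.

For $\Phi$ supported in a small such neighbourhood, $Z_m$ is therefore a monomial in $p^{-\sigma}$ times $\pm Z_{m'}(\Phi_0,d_0d,l;\sigma)$. The monomial, $\Phi_0$ and $d_0$ are independent of $d$, and the sign is $+$ if $l=0$. By a partition of unity, if $\Phi(0)=0$ then (b) holds, and (a) holds with $I_l(m-1)$.

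For general $\Phi$ put $\Phi_1(T)=\Phi(T[\operatorname{diag}(p^{-1},1,\dots,1)])$. Then
$$(1-p^{1-m}Y)Z_m(\Phi)=Z_m(\Phi-\Phi_1),\qquad(\Phi-\Phi_1)(0)=0.$$
This proves (a) with the set $I=I_l(m-1)\cup\{m-1\}$. It also proves the first assertion of (c), and (b) for $m\geq2$.

Scaling $T\mapsto xT$ preserves the measure $|\det T|_p^{-(m+1)/2}dT$. For odd $m$ it preserves $\varepsilon$ and permutes the classes $d$ transitively. This completes (c), and hence (b) for $m=1$.

It remains to prove that $\rho_m(d,l)=0$ when $m-1\notin I_l(m)$.

*Case $m\ge4$.* Here $m-3\in I^c$. Apply Lemma 5 with $S=\emptyset$ or $S=(1)$, according to the parity of $m$. Evaluate (8) at $(X,Y)=(p^{-1},p^{m-1})$. The left side vanishes. By (9), the right side is a nonzero multiple of $\rho_m(d_Sd,l)\,g_\xi(S\perp0_m,p^{-1})$. Up to sign, all roots of (2) are odd powers of $p^{1/2}$. Hence $\rho_m(d_Sd,l)=0$ for every $d$.

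*Case $m=2$, $l=1$.* If $d$ is not a square, scaling by an $x$ with $(x,d)=-1$ gives $\rho_2=-\rho_2$. If $d=1$, take $S=\emptyset$. Then (6), (7) and the symmetry $X\leftrightarrow X^{-1}$ give
$$J^1_\emptyset(1;\eta,Y)=\beta^1(1)\frac{1-p^{-2}Y}{1-Y}.$$
This has no pole at $Y=p$, while $g_1(0_2,\eta)\ne0$. So $\rho_2(1,1)=0$.

*Case $m=3$, $l=0$.* By (c), it suffices to show that $\zeta_3$ is regular at $t=p^2$, where $\zeta_a=\int_{\operatorname{Sym}_a(\mathbb Z_p)}t^{\operatorname{ord}\det T}dT$. Sorting the matrices by their rank modulo $p$ gives
$$(p-t)\zeta_1=p-1,\qquad(p^3-t^2)\zeta_2=p^2(p-1)+(p^2-1)t\zeta_1,$$
$$(p^6-t^3)\zeta_3=(p^3-1)\big(p^2(p-1)+p^2t\zeta_1+t^2\zeta_2\big).$$
At $t=p^2$ we get $\zeta_1=-p^{-1}$ and $\zeta_2=p^{-2}$, so the last bracket vanishes. ∎

### The numerators

Put
$$W=p^{1-m}V,\qquad\Pi_0=\prod_{i=1}^jE(p^{1-2i}V),\qquad\Pi_1=\prod_{i=1}^jE(p^{2-2i}V).$$
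Let $\nu'=\nu$ for odd $m$ and $\nu'=\nu+1$ for even $m$. Degrees are total degrees in $z,V$. A polynomial with a negative degree bound is zero.

**Proposition 7.**

(a) *We have $\Pi_0K_S^0=\gamma(V)P(V)+Q_d$. Here $\gamma\in\mathbb C[V]$ is independent of $d$ and has degree at most $\nu'$. The polynomial $Q_d\in\mathbb C[z,V]$ has degree at most $\nu'+\xi^2-2$.*

(b) *For odd $m$ we have $p^{j\delta}\Pi_1K^1_S=\gamma'(W)P(W)+Q'_d$, where $\gamma'$ and $Q_d'$ have the same properties.*

(c) *For even $m$, $\Pi_1K_S^1$ is a polynomial of degree at most $\nu+\xi^2-1$. Moreover, put $\theta_S(d)=p^{-\delta(m-1)/2}\rho_m(d_Sd,0)$. The polynomial $\mathcal N_d=E(V)\Pi_0K^0_S$ satisfies*
$$u(W)\,\mathcal N_d\equiv\theta_S(d)(1-\xi\eta W)\gamma''(W)\pmod{E(W)},$$
*where $u,\gamma''\in\mathbb C[W]$ are independent of $d$, and $u$ has no zero on the unit circle.*

*Proof.* By Lemma 6 and (9), Lemma 5 applies with $I=I_l(m)$. We use the following observation. An element of $\mathbb C[z,V]$ that vanishes at $V=X$ also vanishes at $V=X^{-1}$, so it is divisible by $E(V)$.

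(a) Here $\mathcal N_d=E(V)\Pi_0K_S^0$ has degree at most $\nu'+\xi^2$. Put $Y=1$ in (8). By (9), (10) and Lemma 6(b),
$$\mathcal N_d|_{V=X}=(1-\xi\eta X)\gamma(X),$$
where $\gamma$ is a rational function that is independent of $d$ and regular at $X=0$. Taking $d$ ramified shows that $\gamma$ is a Laurent polynomial of degree at most $\nu'$. Hence it is a polynomial. By the observation, $\mathcal N_d=(1-\xi\eta V)\gamma(V)+Q_dE(V)$, and the bound on $\deg Q_d$ follows.

(b) Here $\mathcal N_d=E(W)\Pi_1K_S^1$. Argue in the same way at $Y=p^{m-1}$, that is, at $W=X$, using Lemma 6(c). The factor $p^{\delta\sigma}$ in (9) becomes $p^{-j\delta}$.

(c) The first assertion is Lemma 5. For the second, take $l=0$, put $Y=p^{m-1}$ in (8), and use Lemma 6(c) and the observation. This gives the congruence with $u(W)=\prod_{i\in I^c}(1-p^{m-1-i}W^2)$. Since $m-1\in I$, this polynomial has no zero on the unit circle. ∎

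For odd $m$, the polynomials in (a) and (b) are determined by the finitely many $\beta^l(dp^{2e})$ with $e\le\nu$. Indeed, one ramified $d$ determines $\gamma$ and $\gamma'$, and $Q_d,Q_d'$ have degree less than $\nu$.

## 4. Explicit local factors

Put $y=p^{-j}$ and $\pi_j=\prod_{i=1}^j(1-p^{-2i-1})$, with $\pi_{-1}=(1-p^{-1})^{-1}$.

### Removing a unimodular summand

Let $S=U\perp S_0$ with $U$ unimodular of even size. Put $\omega=1$ if $U$ is split and $\omega=-1$ otherwise. Every $A\in\mathcal A(S)$ splits as $U\perp A_0$, where $A_0$ is uniformly distributed in $\mathcal A(S_0)$ and has the same $T$. The integral overlattices of $A$ and $A_0$ correspond, and $g_\xi(A,X)=g_{\omega\xi}(A_0,\omega X)$. So (3) gives $\widetilde F(A,X)=\omega^{e(A)}\widetilde F(A_0,\omega X)$. Therefore
$$K^l_S(d;X,V)=K^l_{S_0}(dD(U);\omega X,\omega V).\tag{11}$$

### Initial values

Write $K_\emptyset^l$ for the series with $r=0$ and $m=2j$. Write $K^l_M$ for the series with $S=(M)$ and $m=2j+1$. With $\nu=\operatorname{ord}M$, put
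$$k^0_\nu=\pi_j^{-1}\Pi_0K^0_M,\qquad k_\nu^1=\pi_j^{-1}p^{j\delta}\Pi_1K^1_M.$$
The next two lemmas show that these depend on $M$ only through $\nu$.

**Lemma 8.** *We have*
$$\Pi_0K^0_\emptyset=\pi_{j-1}\big\{(1-y^2)(1+yV/\eta)P(V)+\xi y+\xi^2y^2\big\},\qquad\Pi_1K^1_\emptyset=\pi_{j-1}\xi^2(1+\xi y),$$
$$k_0^0=P(V),\qquad k_1^0=(1+yV/\eta)P(V)+\xi y,$$
$$k^1_0=P(W),\qquad k_1^1=(y+W/\eta)P(W)+\xi.$$

The cases $S=\emptyset$ and $S=(1)$ are the local factors of [IK] and [KK].

*Proof.* For $j=0$ the formulas for $K_\emptyset^l$ are immediate from (5). So assume $m\ge1$.

We first compute $\beta^l(d)$ for $\xi\neq0$, where only unimodular $A$ contribute. The proportion of quadratic forms on $\mathbb F_p^{2j}$ that are nondegenerate of type $\xi$ is
$$p^{-j(2j+1)}\frac{|GL_{2j}(\mathbb F_p)|}{|O^\xi_{2j}(\mathbb F_p)|}=\tfrac12(1-p^{-1})\pi_{j-1}(1+\xi y).$$
So $\beta^l(d)=\pi_{j-1}(1+\xi y)$ for $S=\emptyset$.

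If $S=(M)$ with $p\mid M$, a unimodular $A$ must have $R\not\equiv0\bmod p$. For such $R$ we have $A\cong\mathbb H\perp A_0$ with $A_0$ uniformly distributed. Hence $\beta^0(d)=(1-p^{-m})\pi_{j-1}(1+\xi y)=\pi_j(1+\xi y)$.

By scaling, all units $M$ give the same $\beta^0(d)$. The mean over $M\bmod p$ is the value $\pi_j(1+\xi y/p)$ for $S=\emptyset$ in size $2j+2$. So $\beta^0(d)=\pi_j$ for units $M$. In both cases $\beta^1(d)=(M,d)\beta^0(d)=\xi^\nu\beta^0(d)$.

Now specialize to $X=\xi/\eta$. Then $P(V)=(1-\xi V/\eta)^{-1}$, and (7) becomes
$$\begin{aligned}\Pi_0K^0_M&=\beta^0(d)P(V),&\Pi_1K^1_M&=\beta^1(d)P(W)\qquad(\nu\le1),\\ \Pi_0K^0_\emptyset&=\beta^0(d)(1-\xi y^2V/\eta)P(V),&\Pi_1K^1_\emptyset&=\beta^1(d).\end{aligned}$$
In the present cases, Proposition 7 says that $\gamma$ and $\gamma'$ have degree at most $1$. It also says that $Q_d$, $Q'_d$ and $\Pi_1K_\emptyset^1$ are constants, which vanish if $\xi=0$. Comparing poles in the display, for $\xi=\pm1$, determines $\gamma(\pm\eta)$ and $\gamma'(\pm\eta)$, and hence $\gamma$ and $\gamma'$. Setting $V=0$ then determines the constants. This gives the stated formulas. ∎

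### A recursion in the index

Set $K_M^l=0$ for $M\notin\mathbb Z_p$.

**Lemma 9.** *For $\nu=\operatorname{ord}M\ge2$,*
$$K^l_M-py^2zV\,K^l_{M/p^2}+p^2y^4V^2K^l_{M/p^4}=(M,d)^l(1-p^{-m})K^l_\emptyset+\mathbf 1_{\nu=2}\,\frac{y^3V}{\eta}K^l_{M/p^2}.$$

*Proof.* It suffices to prove this coefficientwise in $V$ for $X=p^{(n+1)/2-q}$ and all large integers $q$. For $A$ of any even size, put
$$\phi(A)=\frac{2p^\delta}{1-p^{-1}}\,\mathbf 1_{D(A)\in d\mathbb Q_p^{\times2}}\,(M,d)^l\varepsilon(A)^l(p^2V/X)^{e(A)}.$$
This function is unchanged by $A\mapsto\mathbb H\perp A$ and by $M\mapsto M/p^2$. Let $Q$ be the quadratic form of $\mathbb H^q$. By (1),
$$\Gamma_n(q)K_M^l=\int_{Q(v)=M}\int_{(\mathbb H^q)^m}\phi(\operatorname{Gram}(v,x))\,dx\,|dv/dQ|.$$

The substitution $v=pv'$ multiplies the measure by $p^{2-2q}$ and $\phi$ by $p^2V/X$. So the primitive vectors $v$ contribute $\Gamma_n(q)K_M^\circ$, where
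$$K_M^\circ=K^l_M-p^{2-m}XV\,K^l_{M/p^2}.$$
By counting modulo $p$, the primitive vectors with $Q(v)=M$ have measure
$$\mu_M=(1-p^{-q})(1+\mathbf 1_{p\mid M}\,p^{1-q}).$$

Let $\mathsf e,\mathsf f$ be the standard basis of the first plane of $\mathbb H^q$. An isometry carries any primitive $v$ with $Q(v)=M$ to $\mathsf e+M\mathsf f$. Indeed, one of its two components in the standard maximal isotropic sublattices is primitive. Move that component to $\mathsf e$, and then apply a shear by an alternating matrix.

Modulo $v$, write $x_i=R_i\mathsf f+w_i$ with $w_i\in\mathbb H^{q-1}$. Then $\Gamma_n(q)K^\circ_M=\mu_M\mathcal Z_M$, where
$$\mathcal Z_M=\int_{\mathbb Z_p^m}\int_{(\mathbb H^{q-1})^m}\phi\begin{pmatrix}M&R/2\\{}^tR/2&\operatorname{Gram}(w)\end{pmatrix}dw\,dR.$$
The set $R\in p\mathbb Z_p^m$ contributes $p^{2-m}X^{-1}V\mathcal Z_{M/p^2}$.

For primitive $R$ we may assume $R=(1,0,\dots,0)$. The plane $\Lambda=\langle v,\mathsf f+w_1\rangle$ has discriminant $1-4MQ(w_1)\in\mathbb Z_p^{\times2}$. Thus $\Lambda\cong\mathbb H$ and $\Lambda^\perp\cong\mathbb H^{q-1}$. As a module, $\mathbb H^q=\Lambda\oplus\mathbb H^{q-1}$. So orthogonal projection maps $\mathbb H^{q-1}$ isomorphically onto $\Lambda^\perp$, and the projections of $w_2,\dots,w_m$ are uniformly distributed there. Applying (1) in size $n-2$, with the same $X$, we find
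$$\mathcal Z_M=p^{2-m}X^{-1}V\mathcal Z_{M/p^2}+(1-p^{-m})(M,d)^l\,\Gamma_{n-2}(q-1)K^l_\emptyset.$$

We have $\Gamma_n(q)=\mu_M\Gamma_{n-2}(q-1)$ and $\mu_M/\mu_{M/p^2}=1+\mathbf 1_{\nu=2}\,p^{-m/2}X$. Hence
$$K_M^\circ=p^{2-m}V\big(X^{-1}+\mathbf 1_{\nu=2}\,p^{-m/2}\big)K^\circ_{M/p^2}+(M,d)^l(1-p^{-m})K_\emptyset^l.$$
Since $p^{2-m}=py^2$ and $p^{-m/2}=y\eta$, this is the assertion. ∎

### Solving the recursion

With $x=p^{-u}$, the Euler factor of $L(u,D)$ for $D\in dp^{2e}\mathbb Z_p^{\times2}$ is [Za]
$$L_e(x)=\frac{1-\vartheta(x)(px^2)^e}{1-px^2},\qquad\vartheta(x)=\frac{px^2-\xi x}{1-\xi x}.\tag{12}$$
Define
$$\Omega(x,V)=\frac{\sum_e\Psi(dp^{2e})L_e(x)V^e}{1-xV/\eta}=\frac{P(V)-\vartheta(x)P(px^2V)}{(1-px^2)(1-xV/\eta)}.\tag{13}$$
Clearing denominators gives
$$E(px^2V)\,\Omega(x,V)=(1+xV/\eta)P(V)+\frac{\xi x}{1-\xi x}.\tag{14}$$
In particular, the substitution $(\xi,z,V)\mapsto(\omega\xi,\omega z,\omega V)$ of (11) turns $\Omega(x,V)$ into $\Omega(\omega x,V)$. It leaves $E$ and $P$ unchanged.

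**Proposition 10.** *For $m=2j+1$,*
$$\sum_{\nu\ge0}k_\nu^0x^\nu=\frac{1-y^2x^2}{1-x}\,\Omega(yx,V),\qquad\sum_{\nu\ge0}k^1_\nu x^\nu=(1+yx)\,\Omega(x,W).$$

*Proof.* Lemmas 8 and 9 give
$$E(py^2x^2V)\sum_\nu k^l_\nu x^\nu=(1+y^3x^2V/\eta)k_0^l+xk^l_1+\sum_{\nu\ge2}\iota^l_\nu x^\nu,$$
where
$$\iota^0_\nu=(1-y^2)(1+yV/\eta)P(V)+\xi y+\xi^2y^2,\qquad \iota^1_\nu=\xi^\nu(1+\xi y).$$
Insert $k_0^l$ and $k_1^l$, and use $W=y^2V$ and $\xi^3=\xi$. For $l=0$ and $l=1$ respectively, the right side becomes
$$\frac{1-y^2x^2}{1-x}\Big\{(1+yxV/\eta)P(V)+\frac{\xi yx}{1-\xi yx}\Big\},\qquad(1+yx)\Big\{(1+xW/\eta)P(W)+\frac{\xi x}{1-\xi x}\Big\}.$$
Now apply (14). ∎

## 5. Proofs of the main results

From now on $X=\alpha_p$. Call a function of a $p$-adic discriminant $D$ *admissible* if it is a finite sum
$$\sum_{i\ge0}\lambda_i(D/p^{2i})\Psi(D/p^{2i}),$$
where each $\lambda_i$ is periodic modulo $16p^2\mathbb Z_p$.

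Let $\gamma=\sum\gamma_iV^i$ and $Q_d=\sum Q_{d,i}V^i$ be polynomials, with $\gamma$ independent of $d$. Then the coefficient of $V^e$ in $\gamma(V)P(V)+Q_d$ is an admissible function of $D=dp^{2e}$. To see this, take $\lambda_i=\gamma_i+Q_{d,i}$ on each set $d\mathbb Z_p^{\times2}$, and $\lambda_i=\gamma_i$ elsewhere.

Suppose that $\psi_p$ is admissible for $p\mid\Delta$ and that $\psi_p=\Psi_p$ for $p\nmid\Delta$. Then (4) shows that
$$\sum_{N^*=d\mathfrak f^2}c_h(|d|)\mathfrak f^{\kappa-1/2}\prod_p\psi_p(N^*)\,\mathbf e(N\tau)\in\mathcal H_\Delta.\tag{15}$$
The term with indices $(i_p)_p$ has $t=\prod p^{i_p}$ and carries the factor $t^{\kappa-1/2}$. We also note that
$$\prod_pE(p^{-i}V_p)^{-1}=L(2s-m+1+i,f).\tag{16}$$

### Proof of Theorem 1(a)

By Proposition 7, the series $\pi_j^{-1}p^{j\nu}\Pi_0K^0_S$, expanded in $V$, defines an admissible function $\psi_p^0$. Likewise $\pi_j^{-1}p^{j\nu+j\delta}\Pi_1K^1_S$, expanded in $W$, defines an admissible function $\psi_p^1$. Only indices $i\le\nu$ occur.

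If $p\nmid\Delta$, then $S\cong U\perp(M)$ over $\mathbb Z_p$ with $U$ unimodular and $M$ a unit. So $\psi^l_p=\Psi_p$, by (11) and Lemma 8. Define $h_S^l$ by (15).

Now insert these series into Proposition 4. By (16), the factors $\Pi_0^{-1}$ and $\Pi_1^{-1}$ give the two products of L-functions of $f$. We have $\prod_pp^{-j\delta}=|d|^{-j}$ and $W_p=p^{\kappa-1/2-2s}$. So the remaining Dirichlet series are $L(s-j,h_S^0)$ and $L(s,h_S^1)$.

The overall constant is
$$2^{-2j}c_m(2\Delta)^j\Delta^{-j}\prod_{i=1}^j\zeta(2i+1)^{-1}.$$
It equals $C_j$ by the duplication formula for $\Gamma$ and Euler's formula for $\zeta(2i)$. Finally, $\varepsilon_\infty=(-1)^{j(j+1)/2}$. ∎

### Proof of Theorem 2

Since the discriminant group is cyclic, $S\cong U\perp(M)$ over each $\mathbb Z_p$, with $U$ unimodular and $\operatorname{ord}M=\nu$. For $p\mid\Delta$, the sign $\omega$ of $U$ is $\omega_S(p)$. Apply (11), and replace $x$ by $p^jx$ in Proposition 10. The generating series of $\psi_p^0$ and $\psi_p^1$ are then the coefficients of $x^\nu$ in
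$$\frac{1-x^2}{1-p^jx}\,\Omega(\omega x,V)\qquad\text{and}\qquad\frac{1-x^2}{1-x}\,\Omega(\omega p^jx,W).$$
By (13), the form $h_{[a]}$ is obtained from the sum in (15) by taking, at each $p$, the coefficient of $x^{\operatorname{ord}_pa}$ in $\Omega(x,V)$. Expanding the two displayed products gives the stated divisor sums. ∎

### Proof of Corollary 3

The group $SL_n(\mathbb Z)$ acts transitively on primitive vectors. The stabilizer of the first basis vector is $\mathbb Z^{n-1}\rtimes SL_{n-1}(\mathbb Z)$, and its first factor acts freely by $R\mapsto R+2M\lambda$. So the left side of the corollary equals $\zeta(2u)\sum_{M\geq1}\mathcal K_{(M)}(s)M^{-u}$.

By the definition of $h_{[a]}$, we have $\sum_aL(s,h_{[a]})a^{-u}=\mathcal R(s,u)$. Theorem 2 therefore gives
$$\zeta(2u)\sum_M\frac{L(s,h^0_{(M)})}{M^{u}}=\zeta(u-j)\mathcal R(s,u),\qquad \zeta(2u)\sum_M\frac{L(s,h^1_{(M)})}{M^{u}}=\zeta(u)\mathcal R(s,u-j).$$
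Insert these into Theorem 1(a). ∎

### Proof of Theorem 1(b)

Here $m=2j$ and $W=py^2V$. Put
$$\mathcal G_d=\frac{\Pi_0K^0_S}{E(W)}=\frac{\mathcal N_d}{E(V)E(W)}.$$

*Primes $p\nmid\Delta$.* Put $\omega=\chi_S(p)$. Lemma 8, (11) and (14) give
$$\mathcal G_d=\pi_{j-1}(1-y^2)\,\Omega(\omega y,V),\qquad\Pi_1K^1_S=\pi_{j-1}\xi^2(1+\omega\xi y).\tag{17}$$
In (13), the factor $L_e(\omega y)$ is the Euler factor $L_p(j,D_SD)$. The factor $(1-\omega yV_p/\eta)^{-1}$ is the Euler factor of $L(2s-\kappa-j+1,\chi_S)$.

*The term $l=1$.* By (17), only the finitely many $d$ that are unramified outside $\Delta$ contribute. For each of them, the product of the constants in (17) converges. For $j=1$ this uses $D_Sd<0$. At primes $p\mid\Delta$, the series $\Pi_1K_S^1$ is a polynomial by Proposition 7(c). By (16), this term is a Dirichlet polynomial times $\prod_{i=1}^jL(2s-2i+1,f)$.

*The term $l=0$ at primes $p\mid\Delta$.* Since $|\alpha_p|=1$, the polynomial $E(W)$ is coprime to both $E(V)$ and $u(W)$. Proposition 7(a),(c) and partial fractions therefore give
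$$\mathcal G_d=\gamma_1(V)P(V)+\theta_S(d)\gamma_2(W)P(W)+Q''_d(V),$$
where $\gamma_1,\gamma_2,Q''_d$ are polynomials and $\gamma_1,\gamma_2$ are independent of $d$. Thus, with $D=dp^{2e}$, the coefficient of $V^e$ is
$$\psi(D)+|D|_p^{(m-1)/2}\rho_m(D_SD,0)\,\psi'(D),\tag{18}$$
where $\psi$ and $\psi'$ are admissible.

To identify $\rho_m$, take $S=\emptyset$ and let $X$ be a variable again. By (13) and (17), $\mathcal N_d|_{W=X}$ equals $\vartheta(y)(1-\xi\eta X)$ times a nonzero function of $X$ that is independent of $d$. Comparing with Proposition 7(c) gives $\vartheta(y)=C\,\theta_\emptyset(d)$, with $C\ne0$ independent of $d$. By (12), every $p$-adic discriminant $D'$ therefore satisfies
$$(1-p^{1-m})L_p(j,D')=1-C\,|D'|_p^{(m-1)/2}\rho_m(D',0).$$

Apply this with $D'=D_SD$ and with $D'=p^2D_SD$. It shows that both $1$ and $|D|_p^{(m-1)/2}\rho_m(D_SD,0)$ are constant linear combinations of $L_p(j,D_SD)$ and $L_p(j,p^2D_SD)$. So (18) equals
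$$\psi_0(D)L_p(j,D_SD)+\psi_1(D)L_p(j,p^2D_SD)$$
with $\psi_0$ and $\psi_1$ admissible.

*Conclusion.* Multiply over all $p$ and use (15)–(17). The term $l=0$ of Proposition 4 becomes
$$L(2s-\kappa-j+1,\chi_S)\prod_{i=1}^{j-1}L(2s-2i,f)\sum_{b\mid\Delta}\sum_Nc_{h_b}(N)\,L(j,b^2D_SN^*)\,N^{j-1/2-s}$$
with $h_b\in\mathcal H_\Delta$. Now $D_SN^*=(-1)^j\Delta N$. By the functional equation of $L(u,D)$ [Za], the quantity $N^{j-1/2}L(j,b^2D_SN^*)$ equals $H(j,b^2\Delta N)$ times a constant independent of $N$. Absorbing this constant into $h_b$ completes the proof. ∎
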